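\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\cK{\mathcal{K}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\tD{\widetilde D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Small data for the nonlinear heat equation]
{Blowup for the nonlinear heat equation with real exponent, and the problem of the largest space of small data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58 (primary), 35B44, 42B35 (secondary)}
\keywords{Blowup, nonlinear heat equation, Besov spaces, capacity}

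\begin{abstract}
We consider $u_t-\Delta u=|u|^{b-1}u$ in $\R^n$, for any real $b>1+2/n$. We prove that test functions arbitrarily small in $\dot B^{-2/b}_{nb(b-1)/2,q}$, $q>b$, can produce blowup. For this equation, blowup from small data in these spaces was known only for odd integers $b$. We then solve the problem, going back to Y.~Meyer, of the largest space in which small data of arbitrary sign give global solutions. The capacitary space of Diebou and Phuc is the largest one among the spaces that are stable under bounded modifications of wavelet coefficients. Without this stability there is no largest space: we construct two scale-invariant Banach spaces which have the global existence property, while their sum does not.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{NLH}
\begin{cases}
\partial_t u=\Delta u+F(u),\qquad F(u)=|u|^{b-1}u, & t>0,\ x\in\R^n,\\
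u(0,x)=f(x),
\end{cases}
\end{equation}
where $u$ is real valued and $b>1$ is a real number. The following facts are classical \cite{W80,W81,BrC}.
\begin{enumerate}
\item[-] For $f\in L^\infty$ there is a unique maximal solution, bounded on compact subintervals of $[0,T^*(f))$. If $T^*(f)<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*(f)$.
\item[-] If $p_c:=n(b-1)/2>1$, the problem is locally well posed in $L^{p_c}$. For $f$ in the Schwartz class $\cS$, the $L^{p_c}$ solution is the previous one and has the same lifespan.
\item[-] If $p_c>1$ and $\|f\|_{p_c}$ is small, the solution is global.
\end{enumerate}
When $p_c\le1$, all positive solutions blow up \cite{Fu,Ha,W81}, so no smallness condition can ensure global existence. We therefore assume throughout that $b>1+2/n$, and we set
\[
a=\frac1{b-1},\qquad b'=\frac b{b-1},\qquad p_b=b\,p_c=\frac{nb(b-1)}2 .
\]
Our aim is to find out in which norms the smallness of $f$ prevents blowup.

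\section{Motivations and overview of the main results}

Problem \eqref{NLH} is invariant under translations, rotations and the scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{2a}u(\lambda^2t,\lambda x),\qquad f(x)\mapsto\lambda^{2a}f(\lambda x).
\end{equation}
The scale-invariant Besov and Triebel--Lizorkin spaces are $\dot B^{n/p-2a}_{p,q}$ and $\dot F^{n/p-2a}_{p,q}$. For $p=p_b$ their regularity index is $-2/b$.

Call a normed space $X\supset\cS$ of real distributions \emph{admissible} if there is $\delta>0$ such that $T^*(f)=\infty$ for all $f\in\cS$ with $\|f\|_X<\delta$. For $n=b=3$, Meyer \cite{Me} looked for a scale-invariant admissible space as large as possible, and asked whether $\dot B^{-1}_{\infty,\infty}$ is admissible. Miao, Yuan and Zhang \cite{MYZ} proved that $\dot B^{n/p-2a}_{p,\infty}$ is admissible for $p_c<p<p_b$. Brandolese and Cortez \cite{BC} answered Meyer's question in the negative. For the nonlinearity $u^b$, $b\in\mathbb N$, they showed that $\dot B^{-2/b}_{p_b,q}$ is not admissible if $q>b$, and they left the case $q=b$ open. Their proof uses the positivity of the Fourier transform, and it applies to \eqref{NLH} only when $b$ is an odd integer. A related norm inflation result for $b=3$ is due to Chevyrev, Oh and Wang \cite{COW}.

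The case $q=b$ was recently settled by Diebou and Phuc \cite{DP}. They introduced the space $Z$ defined by
\begin{equation}\label{defZ}
\|f\|_Z^b=\sup_E\frac1{\operatorname{cap}E}\iint_E|e^{t\Delta}f|^b\,dx\,dt<\infty .
\end{equation}
Here $E\subset(0,\infty)\times\R^n$ is compact, and $\operatorname{cap}E$ is the infimum of $\iint(|\partial_t\zeta|^{b'}+|\nabla^2\zeta|^{b'})$ over all $\zeta\in C_c^\infty(\R^{1+n})$ with $0\le\zeta\le1$ and $\zeta=1$ near $E$.

\begin{theorem}[Diebou and Phuc \cite{DP}]\label{thDP}
The space $Z$ is admissible, and $\dot B^{-2/b}_{p_b,b}\hookrightarrow\dot F^{-2/b}_{p_b,b}\hookrightarrow Z$. If $f\ge0$ and \eqref{NLH} has a global nonnegative solution, then $f\in Z$.
\end{theorem}

The last assertion concerns nonnegative data only, whereas spaces of negative regularity are designed for oscillating data. Two questions thus remain. Does the blowup theorem of \cite{BC} hold for every real $b$? Is $Z$ the largest admissible space?

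Our first result answers the first question. Let $\cS_0$ be the set of real Schwartz functions whose Fourier transform has compact support in $\R^n\setminus\{0\}$. Below, $1\le p,q\le\infty$, with $p<\infty$ for Triebel--Lizorkin spaces.

\begin{theorem}\label{thA}
For every real $b>1+2/n$ there is a sequence $(g_m)$ in $\cS_0$ with the following properties.
\begin{itemize}
\item[(i)] $g_m\to0$ in $\dot B^s_{p,q}$ and in $\dot F^s_{p,q}$, for all $p$, whenever $s<-2/b$, or $s=-2/b$ and $q>b$.
\item[(ii)] For every $R>0$, $\ \sup_{\|f\|_\infty\le R}T^*(f+g_m)\to0$ as $m\to\infty$.
\end{itemize}
\end{theorem}

Together with \cite{MYZ,DP}, this gives the complete list of admissible spaces in both scales.

\begin{corollary}\label{cor}
The space $\dot B^{n/p-2a}_{p,q}$, or $\dot F^{n/p-2a}_{p,q}$, is admissible if and only if $p<p_b$, or $p=p_b$ and $q\le b$. In all other cases, there are data in $C_c^\infty$ with arbitrarily small norm and arbitrarily short lifespan.
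\end{corollary}

We turn to the second question. For a dyadic cube $Q=x_Q+[0,\ell_Q)^n$, write $\psi_Q(x)=\psi((x-x_Q)/\ell_Q)$. We say that $X$ is \emph{solid} if for all $\phi,\psi\in\cS_0$ there is $C$ such that
\begin{equation}\label{solid}
\Bigl\|\sum_{Q\in\cF}\eps_Q\,c_Q(f,\phi)\,\psi_Q\Bigr\|_X\le C\|f\|_X,
\qquad c_Q(f,\phi)=\ell_Q^{-n}\int f\phi_Q,
\end{equation}
for all $f\in\cS$, all finite families $\cF$ of dyadic cubes and all $\eps_Q\in[-1,1]$. This is a form of unconditionality of wavelet expansions. The operators in \eqref{solid} are smooth Calder\'on--Zygmund operators, and the Besov and Triebel--Lizorkin spaces above are solid; see \cite{FJ}.

\begin{theorem}\label{thB}
The space $Z$ is solid. A solid space $X$ is admissible if and only if there is $C$ such that $\|f\|_Z\le C\|f\|_X$ for all $f\in\cS$.
\end{theorem}

No invariance of $X$ is assumed here. Solidity, on the other hand, cannot be dropped.

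\begin{theorem}\label{thC}
There are two admissible Banach spaces $X_1,X_2\hookrightarrow\dot B^{-2a}_{\infty,\infty}$, whose norms are invariant under translations, rotations and \eqref{scaling}, and functions $f_k^1,f_k^2\in C_c^\infty$, such that
\[
\|f^1_k\|_{X_1}+\|f^2_k\|_{X_2}\to0\qquad\text{and}\qquad T^*(f_k^1+f_k^2)\le2 .
\]
Hence $X_1$ and $X_2$ do not both embed in any admissible space, and there is no largest admissible space.
\end{theorem}

Blowup will come from a transfer from high to low frequencies, accumulated over many scales. This mechanism is that of \cite{BPa,Yo,BC,COW}. Since $F$ is not a polynomial, we cannot follow it on the Fourier side. Instead we construct a sign-changing subsolution out of wavelets. Its distance to the solution is a \emph{nonnegative} supersolution of a forced equation, of the kind studied by Baras and Pierre \cite{BP}. This gives Theorems \ref{thA} and \ref{thB}.

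For Theorem \ref{thC} we use chirps with a logarithmic phase. An odd number of translates and dilates of such a chirp never resonate, so the transfer does not take place. Global existence then follows from a smallness condition on the first Picard iterate, an idea used by Chemin and Gallagher \cite{CG} for the Navier--Stokes equations.

\section{Preliminaries}

With $\Delta_j$ the homogeneous Littlewood--Paley blocks, the norm of $\dot B^s_{p,q}$ is the $\ell^q(L^p)$ norm of $(2^{js}\Delta_jf)_{j\in\Z}$, and that of $\dot F^s_{p,q}$ is its $L^p(\ell^q)$ norm. We denote by $G_t$ the heat kernel and set
\[
Dh(t)=\int_0^te^{(t-s)\Delta}h(s)\,ds,
\]
so that \eqref{NLH} reads $u=e^{t\Delta}f+DF(u)$. We shall use
\begin{align}
|F(x+y)-F(x)|&\le C_0(|x|^{b-1}|y|+|y|^b), \label{F1}\\
F(x+y)-F(x)&\ge2^{1-b}y^b\qquad(y\ge0). \label{F2}
\end{align}
The left side of \eqref{F2} equals $b\int_x^{x+y}|s|^{b-1}ds$, which is smallest for $x=-y/2$. Note also that $ab=1+a$ and $2a<n$.

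The first lemma is a version of a well-known bound of Weissler; see \cite[Section 15]{QS}.

\begin{lemma}\label{weis}
Let $\sigma,\mu,V\ge0$ be measurable, and assume that
$W:=e^{t\Delta}\sigma+D(V^b+\mu)\le V<\infty$ a.e.\ in $(0,T)\times\R^n$. Then
\[
e^{s\Delta}W(t)\le(a/s)^a\qquad(t\ge0,\ s>0,\ t+s<T).
\]
\end{lemma}

\begin{proof}
Fix $t$, and $(s,x)$ with $W(t+s,x)<\infty$. The function
\[
y(r)=e^{(s-r)\Delta}W(t+r)(x)=y(0)+\int_0^re^{(s-\tau)\Delta}(V^b+\mu)(t+\tau)(x)\,d\tau
\]
is finite on $[0,s]$, and $y'\ge y^b$ by Jensen's inequality. Hence $y(0)\le(a/s)^a$. This holds for a.e.\ $(s,x)$, and so for all $(s,x)$ by Fatou's lemma.
\end{proof}

Let $\cK$ be the set of functions $\mu\ge0$ on $(0,\infty)\times\R^n$ for which there is $V\ge0$ with $D(V^b+\mu)\le V<\infty$ a.e. This set is convex, and $0\le\mu'\le\mu\in\cK$ implies $\mu'\in\cK$. It is also closed under increasing limits. Indeed, if $\mu_k\uparrow\mu$, the minimal solutions of $V=D(V^b+\mu_k)$, obtained by iteration from $0$, increase to a solution for $\mu$, which is finite a.e.\ by Lemma \ref{weis}. The gauge
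\[
[\mu]=\inf\{\lambda>0:\ \mu/\lambda\in\cK\}
\]
is therefore monotone, homogeneous, subadditive and continuous along increasing sequences. The next fact is essentially known \cite{BP,KV,Ng,DP}.

\begin{lemma}\label{gauge}
$[\mu]\simeq\sup_E(\operatorname{cap}E)^{-1}\iint_E\mu$. In particular, $\|f\|_Z^b\simeq[\,|e^{t\Delta}f|^b]$.
\end{lemma}

\begin{proof}
Let $I$ be the convolution with $(|t|+|x|^2)^{-n/2}$, so that $D\mu\le CI\mu$. If the supremum equals $\lambda<\infty$, then $I((I\mu)^b)\le C\lambda^{b-1}I\mu<\infty$ a.e.; see \cite[Section 2.1]{DP} and \cite{Ng}. For small $\lambda$, a multiple of $I\mu$ shows that $\mu\in\cK$.

Conversely, let $W=D(V^b+\mu)\le V$, extended by $0$ for $t\le0$. Then $(\partial_t-\Delta)W\ge W^b+\mu$ in $\R^{1+n}$. Testing with $\zeta^{2b'}$ and using Young's inequality, we get
$\iint_E\mu\le C\iint(|\partial_t\zeta|+|\nabla^2\zeta|+|\nabla\zeta|^2)^{b'}$.
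The inequality $\|\nabla\zeta\|_{2b'}^2\le C\|\zeta\|_\infty\|\nabla^2\zeta\|_{b'}$ concludes the proof.
\end{proof}

From now on we use the equivalent norm $\|f\|_Z=[\,|z|^b]^{1/b}$, where $z=e^{t\Delta}f$. Jensen's inequality gives $t|z(t)|^b\le D(|z|^b)(t)$. By Lemma \ref{weis} and Jensen's inequality again,
\begin{equation}\label{zinf}
|z(2t)|\le e^{t\Delta}|z(t)|\le C\|f\|_Z\,t^{-a}.
\end{equation}

The following comparison lemma is the source of all our blowup results.

\begin{lemma}\label{comp}
Let $u$ solve \eqref{NLH} and let $T\le T^*(f)$. Let $\underline u=e^{t\Delta}\underline f+Dh$, with $\underline f\in L^\infty$ and $h\in L^1_{\rm loc}([0,T),L^\infty)$. Assume that $\underline f\le f$ and $h\le F(\underline u)-\mu$, where $\mu\ge0$. Then $V=(u-\underline u)/2$ is nonnegative, and
\[
V\ge\tfrac12e^{t\Delta}(f-\underline f)+D(V^b+\tfrac12\mu)\qquad\text{in }(0,T)\times\R^n.
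\]
\end{lemma}

\begin{proof}
We have $2V\ge e^{t\Delta}(f-\underline f)+D(F(u)-F(\underline u)+\mu)$. On compact time intervals $u$ and $\underline u$ are bounded, so $F(u)-F(\underline u)\ge-CV_-$. Gronwall's lemma for $\|V_-(t)\|_\infty$ gives $V\ge0$. Then $F(u)-F(\underline u)\ge2V^b$ by \eqref{F2}.
\end{proof}

In the opposite direction, we have a simple criterion for global existence.

\begin{lemma}\label{reg}
There is $\eps_1>0$ such that, if $f\in\cS$ and $\|e^{t\Delta}u(t)\|_\infty\le\eps_1t^{-a}$ for $0<t<T^*(f)$, then $T^*(f)=\infty$.
\end{lemma}

\begin{proof}
The function $m(T)=\sup_{t\le T}t^a\|u(t)\|_\infty$ is continuous, and $m(0)=0$. Duhamel's formula on $[t/2,t]$ gives $m\le2^a(\eps_1+m^b)$. For small $\eps_1$ this forces $m\le2^{a+1}\eps_1$ on $[0,T^*(f))$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{A subsolution made of wavelets}

For a function $H(t,x)$ we write $H_Q(t,x)=H(t/\ell_Q^2,(x-x_Q)/\ell_Q)$. Set $M=2n+2$, $\gamma=\frac12\min(1,a)$, and
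\[
\rho=1+\sqrt t+|x|,\qquad\theta=t^\gamma\rho^{-n-2},\qquad\omega=\theta^{1-b}\rho^{-Mb}.
\]
We have $\theta\le\rho^{-n-1}$. With $K=nb+n+1>M+1$, we also have
\[
\rho^{-Mb}\le\omega=t^{-\gamma(b-1)}\rho^{-K-1}\le t^{-1/2}\rho^{-K},
\]
so $\omega$ is integrable on $(0,\infty)\times\R^n$. If $\psi\in\cS_0$, then $|e^{t\Delta}\psi|\le C\rho^{-M}$.

The sum of $\theta_Q$ over the cubes of side $\ell$ is at most $C\min(t/\ell^2,\ell^2/t)^\gamma$. Hence $\sum_Q\theta_Q\le C$. By H\"older's inequality, for any family $\cF$ and any $c_Q\ge0$,
\begin{equation}\label{holder}
\sum_{\cF}c_Q\rho_Q^{-M}\le\Bigl(\sum_\cF\theta_Q\Bigr)^{1/b'}\Bigl(\sum_\cF c_Q^b\omega_Q\Bigr)^{1/b}\le C\Bigl(\sum_\cF c_Q^b\omega_Q\Bigr)^{1/b}.
\end{equation}

Call $\cF$ \emph{$N$-sparse} if any two of its cubes either have sides in a ratio at least $2^N$, or have the same side $\ell$ and corners congruent modulo $N\ell\Z^n$. The set of all dyadic cubes is a union of $N^{n+1}$ such families. If $\cF$ is $N$-sparse, then for each $(t,x)$ we can remove at most one cube $Q_0$ so that
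\begin{equation}\label{sparse}
\sum_{\cF\setminus\{Q_0\}}\theta_Q(t,x)\le\delta_N:=C(2^{-\gamma N}+N^{-1}).
\end{equation}
Indeed, at most one side $\ell$ occurring in $\cF$ satisfies $2^{-N}<t/\ell^2<2^N$, and the other sides contribute at most $C2^{-\gamma N}$. At most one cube of that side has $|x-x_Q|<N\ell/2$, and the others contribute at most $C/N$ because $\theta\le\rho^{-n-1}$.

The next lemma says that a localized source of positive total mass has an almost nonnegative heat potential.

\begin{lemma}\label{linear}
Let $|h|\le C\omega$, and let $\nu\ge0$ be an integrable function supported in $[1,4]\times[0,1]^n$. If $\iint(h+\nu)>0$, then $D(h+\nu)\ge-C\rho^{-M}$, where $C$ depends only on $h$ and $\iint\nu$.
\end{lemma}

\begin{proof}
Since $D(h+\nu)\ge-C\sqrt t$, we may assume that $\rho=\rho(t,x)$ is large. Fix $\eps>0$ with $K(1-3\eps)\ge M+1$. Let $R=\rho^{1-3\eps}$ and $\Omega=\{(s,y):\rho(s,y)\le R\}$. This set contains the support of $\nu$. Outside $\Omega$ we have $|h|\le Cs^{-1/2}R^{-K}$, so this region contributes at most $C\sqrt t\,R^{-K}\le C\rho^{-M}$ in absolute value.

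On $\Omega$ we have $s\le R^2$ and $|y|\le R$. If $\sqrt t\le\rho^{1-\eps}$, then $|x-y|\ge\rho/2$ and $|x-y|^2/(t-s)\ge\rho^{2\eps}/4$ for $s<t$. Thus $G_{t-s}(x-y)\le C\rho^{-M}$, and $\Omega$ contributes $O(\rho^{-M})$. If $\sqrt t>\rho^{1-\eps}$, then $s/t\le\rho^{-4\eps}$ and
\[
\Bigl|\log\frac{G_{t-s}(x-y)}{G_t(x)}\Bigr|\le C\Bigl(\frac st+\frac{(|x|+|y|)|y|}t+\frac{|x|^2s}{t^2}\Bigr)\le C\rho^{-\eps}.
\]
In this case $\Omega$ contributes $G_t(x)\bigl(\iint(h+\nu)+o(1)\bigr)$, which is positive for large $\rho$.
\end{proof}

\begin{lemma}\label{profile}
There is $\psi\in\cS_0$ such that $\iint F(e^{t\Delta}\psi)\,dx\,dt>0$.
\end{lemma}

\begin{proof}
As $p_c>1$, there is $r\in(1,b)$ with $\frac n2(\frac br-1)>1$. The bound
\[
\|e^{t\Delta}f\|_b^b\le\min\bigl(\|f\|_b^b,\ Ct^{-\frac n2(\frac br-1)}\|f\|_r^b\bigr)
\]
shows that $f\mapsto\iint F(e^{t\Delta}f)$ is continuous on $L^r\cap L^b$. This functional is positive at $G_1$, and $\cS_0$ is dense in $L^r\cap L^b$.
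\end{proof}

We fix such a function $\psi$ and set $\Psi=e^{t\Delta}\psi$.

\begin{proposition}\label{key}
There are $N\in\mathbb N$ and $\eps_0,\eta,c_0>0$ with the following property. Let $\cF$ be finite and $N$-sparse, let $0\le c_Q\le\eps_0\ell_Q^{-2a}$, and put $S=\sum_\cF c_Q^b\omega_Q$. Assume that $f\in L^\infty$ and
\[
f\ge\sum_\cF c_Q\psi_Q-B_0,\qquad B_0\ge0 .
\]
Then there is a finite function $V\ge0$ such that $V\ge D(V^b+\eta S)$ for $0<t<\min(T^*(f),c_0B_0^{1-b})$. In particular, $\eta S\in\cK$ if $B_0=0$ and $T^*(f)=\infty$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ so that $h=F(\Psi)-4\eta\omega$ has positive integral. Since $|h|\le C\omega$, Lemma \ref{linear} gives $H:=Dh\ge-C\rho^{-M}$. Let $B'=C_1B^b$ and $B(0)=B_0$, with $C_1$ to be chosen. The function $B$ is finite for $t<c_0B_0^{1-b}$, where $c_0=a/C_1$. Set
\[
\underline u=\sum_\cF c_Q\Psi_Q+\sum_\cF c_Q^b\ell_Q^2H_Q-B(t).
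\]
Then $\underline u(0)\le f$, and
\begin{equation}\label{Lu}
(\partial_t-\Delta)\underline u=\sum_\cF F(c_Q\Psi_Q)-4\eta S-C_1B^b .
\end{equation}

Fix $(t,x)$. Let $\xi=c_{Q_0}\Psi_{Q_0}(t,x)$, with $Q_0$ as in \eqref{sparse}, and $\xi=0$ if no cube is removed. By \eqref{holder} and \eqref{sparse},
\[
|\xi|\le CS^{1/b},\qquad\sum_{\cF\setminus\{Q_0\}}c_Q|\Psi_Q|\le C\delta_N^{1/b'}S^{1/b}.
\]
Moreover $c_Q^b\ell_Q^2\le\eps_0^{b-1}c_Q$, so the second sum in $\underline u$ is at least $-C\eps_0^{b-1}S^{1/b}$. With $\tau=C(\delta_N^{1/b'}+\eps_0^{b-1})$, we obtain
\[
\underline u\ge\xi-\tau S^{1/b}-B,\qquad\sum_\cF F(c_Q\Psi_Q)\le F(\xi)+\tau^bS .
\]
Since $F$ is increasing, \eqref{F1} and Young's inequality give
\[
F(\underline u)\ge F(\xi)-C(\tau+\tau^b)S-\eta S-C_1B^b,
\]
for a constant $C_1$ independent of $\tau$, $\cF$ and $(c_Q)$. Take $N$ large and $\eps_0$ small, so that $C(\tau+\tau^b)+\tau^b\le\eta$. Then the right side of \eqref{Lu} is at most $F(\underline u)-2\eta S$. It belongs to $L^1_{\rm loc}$ in time with values in $L^\infty$, because $\omega\le t^{-1/2}$. Lemma \ref{comp} concludes the proof.
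\end{proof}

\subsection{Blowup in Besov spaces}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $J_m=\{N(m+1),N(m+2),\dots,2Nm\}$ and $\alpha_m=m^{-1/b}\log m$. Define
\begin{equation}\label{gm}
g_m(x)=\alpha_m\sum_{j\in J_m}2^{2j/b}\sum_{k\in N\Z^n\cap[0,2^j)^n}\psi(2^jx-k).
\end{equation}

The block $\Delta_i$ annihilates the $j$th inner sum unless $|i-j|\le C$. In that case, by the rapid decay of $\Delta_{i-j}\psi$, the result is bounded by $C(1+|x|)^{-n-1}$. Hence
\[
2^{is}|\Delta_ig_m(x)|\le C\alpha_m2^{i(s+2/b)}(1+|x|)^{-n-1},
\]
and $\Delta_ig_m=0$ except for $O(m)$ indices $i\ge-C$. The norms in (i) are thus $O(\alpha_mm^{1/q})$ if $s=-2/b$, and $O(\alpha_m)$ if $s<-2/b$. This proves (i).

To prove (ii), write $g_m=\sum_\cF c_Q\psi_Q$, where $\cF$ is an $N$-sparse family of subcubes of $[0,1)^n$ and $c_Q=\alpha_m\ell_Q^{-2/b}$. Since $a>1/b$, we have $c_Q\le\eps_0\ell_Q^{-2a}$ for large $m$. Fix $t_0>0$ with $3t_0\le c_0R^{1-b}$. Suppose that $T^*(f+g_m)\ge3t_0$ for some $f$ with $\|f\|_\infty\le R$. Proposition \ref{key}, and Lemma \ref{weis} with $t=s=t_0$, give
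\[
\eta\int_0^{t_0}\!\!\int G_{2t_0-s}(y)S(s,y)\,dy\,ds\le(a/t_0)^a .
\]
For large $m$, all the boxes $(0,\ell_Q^2)\times Q$ lie in $(0,t_0)\times[0,1]^n$, where $G_{2t_0-s}(y)\ge c(t_0)>0$. The integral of $c_Q^b\omega_Q$ over its box is $c\,\alpha_m^b\ell_Q^n$. There are $m$ sides $\ell$, and at least $(N\ell)^{-n}$ cubes of each side. So the left side is at least $c\,m\alpha_m^b=c(\log m)^b$, with $c>0$ independent of $f$ and $m$. This is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $p<p_b$, both spaces embed in $\dot B^{n/r-2a}_{r,\infty}$ for $\max(p,p_c)<r<p_b$, which is admissible by \cite{MYZ}. If $p=p_b$ and $q\le b$, Theorem \ref{thDP} applies. The remaining cases are covered by Theorem \ref{thA}(i).

Let $\chi\in C_c^\infty$ be equal to $1$ near $[0,1]^n$. By \eqref{gm} and the rapid decay of $\psi$, we have $(1-\chi)g_m\to0$ in $\cS$. The class $\cS$ embeds in the spaces considered, because $2a<n$. So $\chi g_m\to0$ in these spaces, and $T^*(\chi g_m)\to0$ by (ii).
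\end{proof}

\subsection{The largest solid space}

\begin{proof}[Proof of Theorem \ref{thB}]
Throughout, $f\in\cS$ and $z=e^{t\Delta}f$.

\smallskip
\noindent\textbf{The condition is sufficient.}
This is contained in Theorem \ref{thDP}, but the proof is short. Let $\|f\|_Z<\eps\le1/2$, and take $V$ with $W=D(V^b+\eps^{-b}|z|^b)\le V$. The functions $U=\eps W$ and $v=u-z$ satisfy
\[
U\ge2^{b-1}D(U^b+|z|^b),\qquad|v|\le2^{b-1}D(|v|^b+|z|^b).
\]
Hence $(|v|-U)_+\le CD((|v|-U)_+)$ on compact subintervals of $[0,T^*(f))$, and $|v|\le U$ by Gronwall's lemma. By \eqref{zinf} and Lemma \ref{weis}, $e^{t\Delta}|u(t)|\le C\eps t^{-a}$. For small $\eps$, Lemma \ref{reg} applies.

\smallskip
\noindent\textbf{The condition is necessary.}
Let $X$ be solid and admissible, with threshold $\delta$. There is $\phi\in\cS_0$ such that every $f\in L^2$ has the expansion $f=\sum_Qc_Q\phi_Q$ in $L^2$, with $c_Q=c_Q(f,\phi)$; this is the $\varphi$-transform of \cite{FJ}. By \eqref{holder},
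\begin{equation}\label{zS}
|z|^b\le C\sum_Q|c_Q|^b\omega_Q .
\end{equation}

Theorem \ref{thA} provides $g\in\cS_0$ with $T^*(g)<\infty$. By scaling and translation, $\ell_Q^{-2a}g_Q$ also produces blowup, so $\|g_Q\|_X\ge\delta\ell_Q^{2a}$. Applying \eqref{solid} to the pair $(\phi,g)$ and to a single cube, we get $|c_Q|\le C\ell_Q^{-2a}\|f\|_X$. We also apply \eqref{solid} to the pair $(\phi,\psi)$, with $\eps_Q=\operatorname{sgn}c_Q$. It follows that there is $\delta'>0$ such that $\|f\|_X\le\delta'$ implies
\[
|c_Q|\le\eps_0\ell_Q^{-2a}\quad\text{and}\quad\Bigl\|\sum_\cF|c_Q|\psi_Q\Bigr\|_X<\delta
\]
for all $Q$ and all finite $\cF$.

The solution with datum $\sum_\cF|c_Q|\psi_Q$ is then global. By Proposition \ref{key}, $[\sum_\cF|c_Q|^b\omega_Q]\le1/\eta$ for every finite $N$-sparse family. This bound extends to infinite $N$-sparse families by increasing limits. Adding up $N^{n+1}$ of them and using \eqref{zS}, we get $\|f\|_Z\le C$. By homogeneity, $\|f\|_Z\le C\|f\|_X$ on $\cS$.

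\smallskip
\noindent\textbf{The space $Z$ is solid.}
Let $\|f\|_Z<1$ and $W=D(V^b+|z|^b)\le V$. The boxes $E_Q=(\ell_Q^2,4\ell_Q^2]\times Q$ are disjoint. Put $m_Q=\ell_Q^{-n-2}\iint_{E_Q}|z|^b$. By \eqref{zinf} we have $m_Q\le C\ell_Q^{-2ab}$, and so $m_Q\ell_Q^2\le Cm_Q^{1/b}$.

Write $|z|^b\mathbf 1_{E_Q}=m_Q\nu_Q$ with $\iint\nu=1$. Lemma \ref{linear}, with $h=-\omega/(2\iint\omega)$, gives after rescaling
\[
D(m_Q\omega_Q)\le CD(|z|^b\mathbf 1_{E_Q})+Cm_Q^{1/b}\rho_Q^{-M}.
\]
Sum this over a finite family $\cF$, and set $S=\sum_\cF m_Q\omega_Q$ and $U=W+S^{1/b}$. By \eqref{holder} we get $DS\le CU$. Since $D(W^b)\le W$, it follows that $D(U^b+S)\le C_2U$. The function $C_2^{-a}U$ then shows that $C_2^{-ab}S\in\cK$. By increasing limits,
\begin{equation}\label{mQ}
\Bigl[\sum_Qm_Q\omega_Q\Bigr]\le C.
\end{equation}

Now let $\phi\in\cS_0$ be arbitrary and $c_Q=c_Q(f,\phi)$. For $1\le\tau\le4$ we have $c_Q=c_Q(z(\tau\ell_Q^2),e^{-\tau\Delta}\phi)$, and the functions $e^{-\tau\Delta}\phi$ are bounded in $\cS$. Averaging in $\tau$ and using H\"older's inequality, we find
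\[
|c_Q|^b\le C\sum_{\ell_{Q'}=\ell_Q}d(Q,Q')^{-K-n-2}m_{Q'},\qquad d(Q,Q')=1+\frac{|x_Q-x_{Q'}|}{\ell_Q}.
\]
As $\omega_Q\le d(Q,Q')^{K+1}\omega_{Q'}$, this yields $\sum|c_Q|^b\omega_Q\le C\sum m_Q\omega_Q$. By \eqref{holder}, any function $g$ of the form appearing in \eqref{solid} satisfies $|e^{t\Delta}g|^b\le C\sum|c_Q|^b\omega_Q$. Hence $\|g\|_Z\le C$ by \eqref{mQ}.
\end{proof}

\begin{remark}\label{even}
Consider the nonlinearity $|u|^b$, which for even $b$ is that of \cite{BC}. Theorem \ref{thA} remains true, since Lemma \ref{comp} only uses $\partial_tu-\Delta u\ge F(u)$. The proof that $Z$ is admissible is also unchanged. For this nonlinearity, moreover, $Z$ is the largest admissible space without any further assumption. Indeed, suppose that the solutions $u_\pm=\pm z+D|u_\pm|^b$ are both global, and let $V=u_++u_-\ge0$. Then $|u_+|+|u_-|\ge\max(V,|z|)$. Hence $V\ge2^{-b}D(V^b+|z|^b)$, which gives $\|f\|_Z\le C$.
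\end{remark}

\subsection{There is no largest admissible space}

Set $\beta_r=a-\frac n{2r}$ and $\|v\|_{(r)}=\sup_{t>0}t^{\beta_r}\|v(t)\|_r$. These norms are invariant under \eqref{scaling}, and $\beta_{p_c}=0$, $\beta_{p_b}=1/b$. For $r>p_c$, the quantity $\|e^{t\Delta}f\|_{(r)}$ is an equivalent norm on $\dot B^{n/r-2a}_{r,\infty}$.

Fix $p$ with $\max(b,p_c)<p<p_b$. Then fix $P>p_b$, so close to $p_b$ that $\beta_P<1$ and
\[
\frac1r:=\frac\kappa P+\frac{b-\kappa}p>\frac1{p_c}\qquad\text{for }\kappa\in\{0,1,b-1\}.
\]
For these $\kappa$ we have
\begin{equation}\label{kato}
\|D(|v_1|^\kappa|v_2|^{b-\kappa})\|_{(p)}\le C\|v_1\|_{(P)}^\kappa\|v_2\|_{(p)}^{b-\kappa}.
\end{equation}
Indeed, $1<r<p$, and the $L^r$--$L^p$ estimate for $e^{t\Delta}$ leads to the integral $\int_0^t(t-s)^{\beta_r-\beta_p}s^{-1-\beta_r}ds=Ct^{-\beta_p}$. It converges because $\beta_r<0$ and $\beta_p-\beta_r\le p_c/p<1$.

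We shall also use the sublinear operator
\[
\tD h(t)=\int_0^t|e^{(t-s)\Delta}h(s)|\,ds,\qquad|Dh|\le\tD h\le D|h|.
\]

\begin{lemma}\label{crit}
Let $f\in\cS$ and $e^{t\Delta}f=z_0+z_1$. If $\|z_0\|_{(p)}$, $\|z_1\|_{(P)}$ and $\|\tD F(z_1)\|_{(p)}$ are at most $\eps$, with $\eps$ small enough, then $T^*(f)=\infty$.
\end{lemma}

\begin{proof}
Let $v=u-e^{t\Delta}f$ and $m(T)=\sup_{t\le T}t^{\beta_p}\|v(t)\|_p$. The function $m$ is continuous on $[0,T^*(f))$, and $m(0)=0$. We have $|v|\le\tD F(z_1)+D|F(z_1+z_0+v)-F(z_1)|$. By \eqref{F1} and \eqref{kato},
\[
m\le\eps+C\eps^{b-1}(m+\eps)+C(m+\eps)^b,
\]
so $m\le2\eps$. Hence $\|e^{t\Delta}u(t)\|_\infty\le C\eps t^{-a}$, and Lemma \ref{reg} applies.
\end{proof}

We now introduce the chirps. Let $\Phi(x)=\log(1+|x|^2)$ and $\Lambda=|\nabla\Phi|^2$. Let $w\ge0$ be a nonzero radial function in $C_c^\infty$. For $\lambda\ge1$, set
\[
\varphi_\lambda=-\lambda^{2/b-2}\Delta(w\cos\lambda\Phi),\qquad\varphi_\lambda^{r,y}(x)=r^{-2a}\varphi_\lambda\Bigl(\frac{x-y}r\Bigr).
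\]
Since $\|\Delta e^{t\Delta}\|_{L^\ell\to L^\ell}\le C/t$, we have
\begin{equation}\label{decay}
\|e^{t\Delta}\varphi_\lambda\|_\ell\le C\lambda^{2/b}(1+\lambda^2t)^{-1}\qquad(1\le\ell\le\infty).
\end{equation}
Moreover, uniformly for $x\in\R^n$ and bounded $\tau\ge0$,
\begin{equation}\label{wkb}
\lambda^{-2/b}e^{\tau\lambda^{-2}\Delta}\varphi_\lambda=w\Lambda e^{-\tau\Lambda}\cos\lambda\Phi+O(1/\lambda).
\end{equation}
This follows from the maximum principle. Indeed, \eqref{wkb} holds at $\tau=0$, and $\partial_\tau-\lambda^{-2}\Delta$ applied to the main term is $O(1/\lambda)$.

Let $\cC_\lambda$ be the set of finite sums $z=\sum_jc_je^{t\Delta}\varphi_\lambda^{r_j,y_j}$ with $\sum|c_j|\le1$. It is absolutely convex, and invariant under translations and scaling. By \eqref{decay} and scale invariance, every $z\in\cC_\lambda$ satisfies
\begin{equation}\label{Cl}
\|z\|_{(p)}\le C\lambda^{2/b-2\beta_p},\qquad\|z\|_{(P)}\le C\lambda^{2/b-2\beta_P},\qquad\int_0^\infty\|z\|_{p_b}^b\,dt\le C .
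\end{equation}
The second bound tends to $0$ as $\lambda\to\infty$. The next lemma expresses the absence of resonances in $\cC_\lambda$.

\begin{lemma}\label{nonres}
$\sup_{z\in\cC_\lambda}\|\tD F(z)\|_{(p)}\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{Cl}, $\|\tD F(z)\|_{(p_c)}\le C$. By H\"older's inequality it is enough to prove the claim for the norm $\|\cdot\|_{(\infty)}$. By the invariance of $\cC_\lambda$, it is then enough to show that
\[
\Gamma(z):=\tD F(z)(1,0)=\int_0^1\Bigl|\int G_{1-s}(x)F(z(s,x))\,dx\Bigr|\,ds\to0
\]
for an arbitrary choice of $z\in\cC_\lambda$, as $\lambda\to\infty$ along a sequence.

\smallskip
\noindent\textbf{Very large and very small scales.}
The quantity $\mathcal N(z)=(D|z|^b)(1,0)^{1/b}$ is a weighted $L^b$ norm. For $z=e^{t\Delta}\varphi_\lambda^{r,y}$, estimate \eqref{decay} gives
\[
\int_0^\infty\|z\|_\infty^b\,ds\le Cr^{-2a},\qquad\int_0^\infty\|z\|_b^b\,ds\le Cr^{n-2a}.
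\]
For $s\le\frac12$ we have $G_{1-s}\le C$. For $s\ge\frac12$ we have $\|z(s)\|_\infty^b\le C\int_0^{1/4}\|z\|_b^b$. Therefore $\mathcal N(z)^b\le C\min(r^{-2a},r^{n-2a})$.

In particular $\mathcal N\le C$ on $\cC_\lambda$. By \eqref{F1} and H\"older's inequality, $|\Gamma(z)-\Gamma(z')|\le C\mathcal N(z-z')$ for $z,z'\in\cC_\lambda$. So deleting the terms with $r_j\notin[1/R,R]$ changes $\Gamma(z)$ by a quantity that tends to $0$ as $R\to\infty$, uniformly in $\lambda$. We may thus fix $R$ and assume that all $r_j$ lie in $[1/R,R]$.

\smallskip
\noindent\textbf{Reduction to oscillatory integrals.}
Let $Y(\tau,x)=\lambda^{-2/b}z(\tau/\lambda^2,x)$. Then $|Y|\le C_R(1+\tau)^{-1}$, and
\[
\Gamma(z)=\int_0^{\lambda^2}\Bigl|\int G_{1-\tau/\lambda^2}(x)F(Y(\tau,x))\,dx\Bigr|\,d\tau .
\]
By dominated convergence, it suffices to show that $\int G_1F(Y(\tau))\,dx\to0$ for each fixed $\tau$. By \eqref{wkb}, $Y(\tau)=\sum_jc_jw_j\cos\lambda\Phi_j+O(1/\lambda)$, where
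\[
\Phi_j(x)=\Phi\Bigl(\frac{x-y_j}{r_j}\Bigr),\qquad w_j(x)=r_j^{-2a}\bigl(w\Lambda e^{-\tau\Lambda/r_j^2}\bigr)\Bigl(\frac{x-y_j}{r_j}\Bigr).
\]
On bounded intervals, $F$ is a uniform limit of \emph{odd} polynomials. We expand the powers and use $\sum|c_j|\le1$. It then suffices to prove, for each odd $d$ and each choice of signs, that
\begin{equation}\label{osc}
\int G_1\,w_1\cdots w_d\,e^{i\lambda(\pm\Phi_1\pm\dots\pm\Phi_d)}\,dx\to0,
\end{equation}
uniformly for $r_1,\dots,r_d\in[1/R,R]$ and $y_1,\dots,y_d\in\R^n$.

\smallskip
\noindent\textbf{The phase is not constant.}
We argue along subsequences. If some $|y_j|\to\infty$, the amplitude in \eqref{osc} tends to $0$ in $L^1$. Otherwise we may assume that all the parameters converge. Then the amplitude converges in $L^1$, and $\sum\pm\Phi_j$ converges in $C^2_{\rm loc}$ to a real analytic function $\Theta$ such that
\[
\Theta(x)=2\Bigl(\sum_{j=1}^d\pm1\Bigr)\log|x|+O(1)\qquad(|x|\to\infty).
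\]
Since $d$ is odd, $\Theta$ is not constant, and so $\nabla\Theta\ne0$ a.e. We approximate the limit amplitude in $L^1$ by a smooth function with compact support in $\{\nabla\Theta\ne0\}$. One integration by parts then gives \eqref{osc}.
\end{proof}

In contrast, $\varphi_\lambda$ does resonate with $\varphi_{2\lambda}$. This is the three-wave interaction used in \cite{BC,COW}.

\begin{lemma}\label{res}
There are $A_1,A_2>0$ such that $T^*(A_1\varphi_\lambda+A_2\varphi_{2\lambda})\le2$ for all large $\lambda$.
\end{lemma}

\begin{proof}
Let $\Pi_c(\tau,y)=e^{-\tau}\cos y+ce^{-4\tau}\cos2y$ and
\[
I(c)=\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}F(\Pi_c)\,dy\,d\tau .
\]
Then $I(0)=0$, and $I'(0)$ is a positive multiple of $\int_0^{2\pi}|\cos y|^{b-1}\cos2y\,dy$. This integral is positive, because $|\cos y|^{b-1}$ is an increasing function of $\cos2y$, which has mean zero. Fix $c>0$ with $I(c)>0$. Let $\sigma=A^bI(c)w^b\Lambda^{b-1}$, with $A$ so large that $e^\Delta\sigma(0)>2a^a$. Set
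\[
f=A(\varphi_\lambda+2^{-2/b}c\,\varphi_{2\lambda}),\qquad z=e^{t\Delta}f .
\]

Define $Y$ as in the previous proof. By \eqref{wkb}, $Y=Aw\Lambda\,\Pi_c(\tau\Lambda,\lambda\Phi)+O(1/\lambda)$. For fixed $\tau$, polynomial approximation and integration by parts, as above, show that
\[
F\bigl(Aw\Lambda\,\Pi_c(\tau\Lambda,\lambda\Phi)\bigr)\rightharpoonup\frac{(Aw\Lambda)^b}{2\pi}\int_0^{2\pi}F(\Pi_c(\tau\Lambda,y))\,dy
\]
weakly-$*$ in $L^\infty$. These functions are supported in a fixed compact set, so their convolutions with $G_t$ converge uniformly. The integral in $\tau$ of the limit is $\sigma$. Since $|F(Y)|\le C(1+\tau)^{-b}$, we deduce that
\[
h:=DF(z)-e^{t\Delta}\sigma
\]
is bounded independently of $\lambda$, and that $\|h(t)\|_\infty\to0$ for each $t>0$.

Choose $\eps>0$ with $2C_0\eps^b<\eps$, and put
\[
m(t)=\|h(t)\|_\infty+\eps,\qquad E(t)=C_0\int_0^t\bigl(\|z\|_\infty^{b-1}m+m^b\bigr)\,ds .
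\]
By \eqref{decay}, the function $\|z(t)\|_\infty^{b-1}$ is bounded in $L^{b'}(0,2)$ and tends to $0$ for each $t>0$. Hence it tends to $0$ in $L^1(0,2)$. So $E(2)\to2C_0\eps^b$, and $E\le\eps$ on $[0,2]$ for large $\lambda$.

By \eqref{F1}, the function $\underline u=z+h-E$ then satisfies
\[
(\partial_t-\Delta)\underline u=F(z)-E'\le F(\underline u)\quad\text{for }0<t<2,\qquad\underline u(0)=f-\sigma .
\]
If $T^*(f)>2$, Lemma \ref{comp}, and Lemma \ref{weis} with $t=0$ and $s=1$, give $\frac12e^\Delta\sigma\le a^a$. This contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We choose $\lambda_k\to\infty$ inductively, so that for $i=1,2$, all $z\in k\,\cC_{i\lambda_k}$ and all $v\in\sum_{j<k}j\,\cC_{i\lambda_j}$,
\begin{equation}\label{ind}
\|z\|_{(P)}\le2^{-k},\qquad\|\tD(F(v+z)-F(v))\|_{(p)}\le2^{-k}.
\end{equation}
To see that this is possible, note that \eqref{F1} implies
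\[
|F(v+z)-F(v)-F(z)|\le C(|z||v|^{b-1}+|z|^{b-1}|v|).
\]
By \eqref{Cl}, $\|v\|_{(p)}$ is bounded in terms of $\lambda_1,\dots,\lambda_{k-1}$. So \eqref{ind} follows for large $\lambda_k$ from \eqref{kato}, \eqref{Cl} and Lemma \ref{nonres}.

Let $X_i$ be the space of the distributions
\[
f=f_0+\sum_{j=1}^\infty c_j\,k_j\,\varphi_{i\lambda_{k_j}}^{r_j,y_j},\qquad f_0\in\dot B^{n/p-2a}_{p,\infty},\quad\sum|c_j|<\infty,
\]
where $k_j\ge1$, $r_j>0$ and $y_j\in\R^n$. Its norm is the infimum of $\|e^{t\Delta}f_0\|_{(p)}+\sum|c_j|$ over all such representations. By \eqref{ind}, the series converges absolutely in $\dot B^{n/P-2a}_{P,\infty}$. Hence $X_i$ is a Banach space, being a quotient of the direct sum of $\dot B^{n/p-2a}_{p,\infty}$ and an $\ell^1$ space, and
\[
\dot B^{n/p-2a}_{p,\infty}\hookrightarrow X_i\hookrightarrow\dot B^{n/P-2a}_{P,\infty}\hookrightarrow\dot B^{-2a}_{\infty,\infty}.
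\]
Its norm is invariant under translations and scaling. It is also invariant under rotations, as $\varphi_\lambda$ is radial.

Let $f\in\cS$ with $\|f\|_{X_i}<\eps<1$. Write $e^{t\Delta}f=z_0+z_1$ according to a representation of cost less than $\eps$, with $z_0=e^{t\Delta}f_0$. Each partial sum $\tilde z$ of the series defining $z_1$ belongs to $\eps\sum_{k\le m}k\,\cC_{i\lambda_k}$ for some $m$. Summing \eqref{ind} over $k$ and using the homogeneity of $F$, we get
\[
\|\tilde z\|_{(P)}\le\eps,\qquad\|\tD F(\tilde z)\|_{(p)}\le\eps^b .
\]
For each $t>0$, the partial sums converge to $z_1(t)$ uniformly. By Fatou's lemma, $z_1$ satisfies the same two bounds. Lemma \ref{crit} shows that $X_i$ is admissible.

Finally, let $f_k^i=A_i\varphi_{i\lambda_k}$. Then $\|f_k^i\|_{X_i}\le A_i/k$, while $T^*(f_k^1+f_k^2)\le2$ for large $k$ by Lemma \ref{res}. If $X_1$ and $X_2$ both embed in a space $X$, then $f_k^1+f_k^2\to0$ in $X$, so $X$ is not admissible.
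\end{proof}

\section{Conclusions}

For every real $b>1+2/n$, the Besov space $\dot B^{-2/b}_{p_b,b}$ and the Triebel--Lizorkin space $\dot F^{-2/b}_{p_b,b}$ are the largest admissible ones in their scale-invariant families. More generally, the admissibility of a solid space is equivalent to a single linear estimate, its embedding in $Z$ on the Schwartz class. Beyond solid spaces, the answer to Meyer's problem depends on the parity of the nonlinearity. For $|u|^b$ the largest admissible space is $Z$, by Remark \ref{even}. For $|u|^{b-1}u$ there is none.

Our arguments bound the lifespan, but they do not describe the singularity. They also leave one structural question open, since the spaces of Theorem \ref{thC} are not claimed to contain $Z$. \emph{Is $Z$ maximal? That is, if $X$ is admissible and $\|f\|_X\le C\|f\|_Z$ on $\cS$, must the two norms be equivalent on $\cS$?}

\end{document}
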